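\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Hess{\operatorname{Hess}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\title{An elementary proof of the G\"ottsche conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a new proof of the theorem of Kool, Shende and Thomas that, for a $\delta$-very ample line bundle $L$ on a surface $S$, the $\delta$-nodal curves in a general $\PP^\delta\subset|L|$ are counted by a universal polynomial of degree $\delta$ in $L^2,\,L.K_S,\,K_S^2$ and $c_2(S)$.

We count the zeros of one section of a vector bundle on a blow up of $S^\delta$. Integrating a vector field shows that no zeros lie over the diagonals, and the Artin--Rees lemma shows that the count is universal.

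The proof needs no Hilbert schemes, BPS calculus, cobordism or equisingular deformation theory, and it applies equally to nodal hypersurfaces in any dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a smooth complex projective surface with a line bundle $L$, and let $\delta\ge1$. We write $H:=H^0(L)$ and $\PP:=\PP(H)$. A curve in $\PP$, irreducible or not, is \emph{$\delta$-nodal} if it has exactly $\delta$ singular points and its equation has nondegenerate Hessian at each of them.

Following calculations of Vainsencher \cite{V} and Kleiman--Piene \cite{KP}, G\"ottsche \cite{G} conjectured that for $L$ sufficiently ample the number of $\delta$-nodal curves in a general $\PP^\delta\subset\PP$ is a universal polynomial of degree $\delta$ in the Chern numbers of $(S,L)$. After work of Liu \cite{Liu} and Kazarian \cite{Ka}, Tzeng \cite{Tz} proved this by degeneration and algebraic cobordism. Kool, Shende and Thomas \cite{KST} found a shorter proof, which requires $L$ to be only $\delta$-very ample. Both proofs are surveyed in \cite{BD}. More general universality theorems have since been obtained by Rennemo \cite{R}, using the topology of Hilbert schemes near the diagonals, and by Ohmoto \cite{O}, using cohomology operations on algebraic cobordism.

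The proof in \cite{KST} draws on three substantial theories: equigeneric and equisingular deformations of curves \cite{DH,T}, the BPS calculus \cite{PT}, and the recursion of Ellingsrud, G\"ottsche and Lehn \cite{EGL}. We prove the same result, Theorem \ref{main} below, without any of them. Our inputs are textbook facts, chiefly Bertini's theorem, Weierstrass preparation, the Artin--Rees lemma, Serre vanishing and Riemann--Roch.

The starting point is the classical count for $\delta=1$. A section of $L$ is singular where its $1$-jet vanishes, so the number of nodal curves in a general pencil is
\begin{equation}\label{one}
\int_{S\times\PP^1}c_3\big(J^1L\boxtimes\O(1)\big)=\int_Sc_2(J^1L)=3L^2+2L.K_S+c_2(S).
\end{equation}
For general $\delta$ we take $1$-jets at $\delta$ points. They lie in a bundle $J$ of rank $3\delta$ on $S^\delta$, and the same calculation gives the $\delta$th power of \eqref{one}. This is the wrong answer, since jets at colliding points are not independent. So we replace $J$ by the subsheaf generated by jets of actual local sections, and blow up $S^\delta$ to turn it into a vector bundle $E$.

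Two things then need proof. In Section \ref{ample} we show that $E$ gives the right answer when $L$ is $\delta$-very ample. In Sections \ref{natural} and \ref{euler} we show that replacing $J$ by $E$ changes the answer by a universal polynomial of degree less than $\delta$.

\subsection*{Origins}
The bundle $E$ is a version, for ordered points, of the one used by G\"ottsche in \cite[Section 5]{G}. He showed that it counts nodal curves when $L$ is $(5\delta-1)$-very ample, and it is his integral that is proved universal in \cite{Tz,R}. From \cite{KST} we borrow the way ampleness is used: a locus in $\PP$ has codimension $>\delta$ if its tangent vectors vanish on a subscheme of length $\delta+1$. Trivialising a family by a vector field is the standard method of Thom and Mather \cite{M}. That the corrections should be local contributions of the diagonals is the guiding idea of \cite{Ka,Li,Q,R}. Direct images of tautological sheaves are filtered along diagonals in the work of Scala \cite{Sc}, and our natural sheaves imitate the natural bundles of differential geometry \cite{PaT}. The new ingredients, as far as we know, are the treatment of collisions in Proposition \ref{zeros} and the proof of universality through Proposition \ref{dev}.

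\subsection*{Notation}
We call $L$ \emph{$\delta$-very ample} if every subscheme of $S$ of length $\delta+1$ imposes independent conditions on $H$. The same then holds for shorter subschemes. The projections of $S^n$ are $p_1,\ldots,p_n$, and $U_n\subset S^n$ is the open set where they are distinct. The bundle of $1$-jets sits in the sequence
\begin{equation}\label{jet}
0\to\Omega_S\otimes L\to J^1L\to L\to0.
\end{equation}
A number attached to every projective $(S,L)$ is \emph{universal of degree $\le n$} if it is given by a rational polynomial of degree $\le n$ in $L^2,\,L.K_S,\,K_S^2,\,c_2(S)$ whose coefficients do not depend on $(S,L)$. We write $\chi$ for the Euler characteristic of a coherent sheaf, and use GAGA to pass between algebraic and analytic sheaves.

\section{Ample linear systems and jets}\label{ample}
The following construction makes sense for a line bundle on any complex surface, compact or not. Let $I_i$ be the ideal sheaf of the graph of $p_i$ in $S\times S^\delta$, and let $q$ be the projection to $S^\delta$. Define
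$$
M:=q_*\Big(L\otimes\O\big/\textstyle\bigcap_iI_i^2\Big)\ \subset\
J:=\bigoplus_iq_*\big(L\otimes\O/I_i^2\big)=\bigoplus_ip_i^*J^1L.
$$
The sheaf $M$ is coherent, since $q$ is finite on the graphs, and it equals $J$ over $U_\delta$. Concretely, take a family $f$ of sections of $L$, defined near the points $p_i$ and depending holomorphically on $(p_1,\ldots,p_\delta)$. Its $1$-jets at the $p_i$ form a local section $j(f)$ of $J$, and $M$ consists of these.

The image of $\Lambda^{3\delta}M\to\det J$ is $\mathfrak a\cdot\det J$ for an ideal sheaf $\mathfrak a$ which is trivial on $U_\delta$. Let
$$
\pi\colon W\to S^\delta
$$
be the blow up of $\mathfrak a$. It is reduced and contains $U_\delta$ as a dense open set, whose complement we denote by $\partial W$. Let $E$ be the image of $\pi^*M\to\pi^*J$.

Locally $M$ is spanned by the columns of a matrix whose maximal minors generate $\mathfrak a$. Near any point of $W$ one of these minors is a nonzerodivisor dividing all the others, and by Cramer's rule its columns are a basis of $E$. Thus $E$ is locally free of rank $3\delta$, and
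\begin{equation}\label{det}
\det E=\mathfrak a\O_W\otimes\pi^*\det J\quad\text{is $\pi$-ample.}
\end{equation}

Now let $S$ be projective. Each $s\in H$ gives a section $j(s)$ of $M$, and so a section $\sigma(s)$ of $E$. Together these form a section $\sigma$ of $E\boxtimes\O(1)$ on $W\times\PP$.

\begin{prop}\label{zeros}
Let $L$ be $\delta$-very ample and $\PP^\delta\subset\PP$ general. Then the zero scheme of $\sigma$ on $W\times\PP^\delta$ is finite and reduced. It consists of the pairs $(p,C)$ where $C\in\PP^\delta$ is $\delta$-nodal and $p\in U_\delta$ is an ordering of its nodes.
\end{prop}

\begin{proof}
Generic smoothness and $\delta$-very ampleness give the following criterion.
\begin{itemize}
\item[$(*)$] Let $D\to H$ be a morphism from an irreducible variety. Suppose that at a general point of $D$ the sections in the image of the derivative vanish on a common subscheme of length $\delta+1$. Then the image of $D$ has codimension $>\delta$.
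\end{itemize}
We use it to show that each of the following conditions on $s\in H$ has codimension $>\delta$:
\begin{itemize}
\item $s$ has at least $\delta+1$ singular points (this includes nonreduced curves),
\item $s$ has $\delta$ singular points, not all of which are nodes,
\item $\sigma(s)$ vanishes at a point of $\partial W$.
\end{itemize}

$\bullet$ Consider the locus in $U_n\times H$ where $s$ is singular at $p_1,\ldots,p_n$. Differentiating $s(p_i)=0$ and $ds(p_i)=0$ in local coordinates shows that its tangent vectors $(\dot p,\dot s)$ satisfy
\begin{equation}\label{tan}
\dot s(p_i)=0,\qquad d\dot s(p_i)+\Hess_{p_i}(s)(\dot p_i,\,\cdot\,)=0.
\end{equation}
For $n=\delta+1$ the first equation lets us apply $(*)$ to each component.

$\bullet$ Take $n=\delta$ and restrict to the sublocus where some $\Hess_{p_i}(s)$ has a null vector $v\ne0$. Then \eqref{tan} also gives $d\dot s(p_i)(v)=0$. The $\delta$ points and the direction $v$ define a subscheme of length $\delta+1$, so $(*)$ applies again.

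$\bullet$ Blow up $W\times H$ along the closed set $\{(w,s)\colon w\in\partial W,\ \sigma(s)(w)=0\}$, and normalise. The preimage of this set is a divisor mapping onto it. It suffices to verify $(*)$ for each component $D$ of that divisor.

A normal variety is smooth in codimension one, and the preimage of $\partial W$ is a nowhere dense closed set containing $D$. So a general point $0\in D$ has a smooth neighbourhood $T$, with coordinates $b=(u,t_1,\ldots,t_N)$, in which both $D$ and the preimage of $\partial W$ are the set $\{u=0\}$. On $T$ we have sections $s_b\in H$ and points $p_i(b)\in S$, and \emph{the points are distinct exactly when $u\ne0$}. Let $\Gamma_i\subset S\times T$ be their graphs and put $\Gamma:=\bigcup_i\Gamma_i$. We work near the finite set $Z\times\{0\}$, where $Z:=\{p_1(0),\ldots,p_\delta(0)\}$, and trivialise $L$ there.

The section $\sigma(s_b)$ of the pull back of $E$ to $T$ vanishes on $D$, so it is divisible by $u$. Since $E$ is generated by jets, it follows that $j(s_b)=u\,j(h)$ for some holomorphic function $h(z,b)$ on $S\times T$ near $Z\times\{0\}$. Set
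$$
f(z,b):=s_b(z)-u\,h(z,b).
$$
Then $f$ and its $z$-derivatives vanish on $\Gamma$. Differentiating $f(p_i(b),b)=0$ shows that \emph{all} first derivatives of $f$ vanish on $\Gamma$.

Let $A$ be the ring of holomorphic germs along $Z\times\{0\}$, and let $\mathfrak b\subset A$ be the ideal generated by the $\partial f/\partial t_k$. On $S\times\{0\}$ these generators restrict to the sections $\partial s_b/\partial t_k|_{b=0}$, which span the image of the derivative of $D\to H$. So $(*)$ holds unless the restriction of $A/\mathfrak b$ to $S\times\{0\}$ has length $\le\delta$. We suppose that it does, and derive a contradiction.

By Weierstrass preparation, in the form that quasi-finite analytic modules are finite \cite[Section I.1]{GLS}, and by Nakayama's lemma, $A/\mathfrak b$ is generated by $\delta$ elements over $R:=\O_{T,0}$. Restricting to the graphs gives
$$
R^\delta\twoheadrightarrow A/\mathfrak b\longrightarrow\bigoplus_i\O_{\Gamma_i}=R^\delta.
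$$
As the graphs are distinct, for each $i$ some element of $A$ vanishes on all of them except $\Gamma_i$. The composite therefore has rank $\delta$, and so is injective. Hence the second arrow is injective too, which says that $\mathfrak b$ is the full ideal of $\Gamma$.

This has two consequences. The critical locus of $f$ is exactly $\Gamma$, and $\partial f/\partial u=\sum_ka_k\,\partial f/\partial t_k$ for some $a_k\in A$. The flow of the vector field
$$
\frac\partial{\partial u}-\sum_ka_k\frac\partial{\partial t_k}
$$
thus preserves $f$, so it preserves $\Gamma$ and the singular locus of $\Gamma$. Now $\Gamma$ is singular at some point of $Z\times\{0\}$, where two graphs meet. The flow carries this point into $\{u\ne0\}$. But there the graphs are disjoint and $\Gamma$ is smooth. This is the required contradiction.
\medskip

The sections satisfying any of the three conditions therefore lie in a closed cone of codimension $>\delta$, which a general $\PP^\delta$ avoids. Away from this cone the zeros of $\sigma$ are exactly the $\delta$-nodal curves with ordered nodes. At such a zero the derivative of $\sigma$ is given by the left hand sides of \eqref{tan}. It is onto, because the values $\dot s(p_i)$ can be prescribed and the Hessians are invertible. So the zero scheme is smooth of codimension $3\delta$ there. By Bertini's theorem the same holds in $W\times\PP^\delta$, which has dimension $3\delta$.
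\end{proof}

\section{Natural sheaves}\label{natural}
In this section a \emph{pair} $(S,L)$ is any complex manifold of dimension two, not necessarily compact or connected, with a holomorphic line bundle. An \emph{embedding} $(S',L')\to(S,L)$ is an open embedding $S'\to S$ together with an isomorphism $L'\cong L|_{S'}$.

The frames of $T_S$ and $L$ at $p_1,\ldots,p_n$ form a principal $(GL_2\times\C^*)^n$-bundle on $S^n$. A finite dimensional algebraic representation of this group thus defines a vector bundle $V$ on $S^n$ for every pair. We call $V$ a \emph{tensor bundle}. By Riemann--Roch, $\chi(V)$ is the integral of a fixed polynomial in the classes $p_i^*c_1(L),\,p_i^*c_1(S),\,p_i^*c_2(S)$, so it is universal of degree $\le n$.

A \emph{natural subsheaf} $F\subset V$ is a choice of coherent subsheaf for every pair, compatible with pull back by all embeddings. For instance the ideal sheaf $I_{ij}\subset\O$ of the diagonal $\{p_i=p_j\}$ is natural. Sums and intersections of natural subsheaves are natural, as are their products with $I_{ij}$.

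Any finite subset of $S$ has a neighbourhood which is a disjoint union of small balls on which $L$ is trivial. We can embed this neighbourhood in $(\C^2,\O)$ with great freedom, and two principles follow.
\begin{itemize}
\item \emph{Locality.} The image can be put arbitrarily close to $0$. So a local property of natural subsheaves, such as an inclusion, which holds near the origin of $(\C^2)^n$ holds everywhere on $S^n$, for every pair.
\item \emph{Homogeneity.} Any framed point of $U_n\subset S^n$ can be sent to any framed point of $U_n\subset(\C^2)^n$.
\end{itemize}
By coherence, an inclusion holds near the origin as soon as it holds in the stalk there.

\begin{prop}\label{dev}
Let $F$ be a natural subsheaf of a tensor bundle $V$ on $S^n$, $n\ge1$.
\begin{enumerate}
\item[(a)] If $F=V$ over $U_n$, then $\chi(V)-\chi(F)$ is universal of degree $\le n-1$.
\item[(b)] In general, $\chi(F)$ is universal of degree $\le n$.
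\end{enumerate}
\end{prop}

\begin{proof}
We first show that (a) implies (b) for the same $n$. The coherent sheaf $V/F$ is locally free at some point of $U_n\subset(\C^2)^n$. By homogeneity $F$ is then a subbundle over all of $U_n$, for every pair. Its fibre, read in a frame, is a subspace of the representation defining $V$. By homogeneity again this subspace is independent of the pair, the point and the frame, so it is a subrepresentation. It defines a tensor subbundle $V'\subset V$ which agrees with $F$ over $U_n$. The map $F\to V/V'$ to a locally free sheaf vanishes on a dense open set, so $F\subset V'$. Now apply (a) to $F\subset V'$.

We prove (a) by induction on $n$. For $n=1$ it is trivial, since $U_1=S$. For $n>1$ the sheaf $V/F$ is supported on the diagonals. By the Nullstellensatz at the origin and locality, there is an integer $a$ such that
$$
\Big(\prod_{i<j}I_{ij}^a\Big)V\subset F
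$$
for every pair. Multiply $V$ by the factors $I_{ij}$ of this product one at a time, adding $F$ at each step. This gives a finite chain of natural subsheaves descending from $V$ to $F$. So it is enough to treat $\chi(F')-\chi(F'')$, where $F',F''\subset V$ are natural and
$$
IF'\subset F''\subset F'
$$
for the ideal $I=I_{ij}$ of a single diagonal $\Delta\cong S^{n-1}$.

By the Artin--Rees lemma at the origin and locality, there is an integer $k$ such that $F'\cap I^kV\subset IF'$ for every pair. Hence $F'\cap I^kV=F''\cap I^kV$. Writing $\gr^lF':=(F'\cap I^lV)/(F'\cap I^{l+1}V)$, and likewise for $F''$, we obtain
$$
\chi(F')-\chi(F'')=\sum_{l=0}^{k-1}\big(\chi(\gr^lF')-\chi(\gr^lF'')\big).
$$
But $\gr^lF'$ and $\gr^lF''$ are natural subsheaves of
$$
I^lV/I^{l+1}V=\big(\Sym^lp_i^*\Omega_S\otimes V\big)\big|_\Delta,
$$
which is a tensor bundle on $S^{n-1}$. By (b) for $n-1$, every term is universal of degree $\le n-1$.
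\end{proof}

Natural subsheaves of $\Lambda^kJ\otimes(\det J)^m$ on $S^\delta$ are defined in the same way, and Proposition \ref{dev} holds for them too. Indeed \eqref{jet} gives this bundle a natural filtration whose quotients are tensor bundles, and we apply the Proposition to the quotients of the induced filtration of the subsheaf.

\section{Euler characteristics}\label{euler}
We now compare $E$ with $J$. No ampleness is needed for this.

\begin{prop}\label{compare}
For $0\le k\le3\delta$, the difference $\chi(W,\Lambda^kE^*)-\chi(S^\delta,\Lambda^kJ^*)$ is universal of degree $\le\delta-1$.
\end{prop}

\begin{proof}
For $m\in\mathbb Z$ put
$$
E_m:=\Lambda^{3\delta-k}E\otimes(\det E)^m,\qquad J_m:=\Lambda^{3\delta-k}J\otimes(\det J)^m.
$$
Then $\phi(m):=\chi(E_m)-\chi(J_m)$ is a polynomial in $m$ of degree at most $\dim W=2\delta$ \cite[Example 18.3.6]{F}. The number we want is $\phi(-1)$.

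For $m\ge0$ the inclusion $E\subset\pi^*J$ induces a map $E_m\to\pi^*J_m$. It is an isomorphism over the dense set $U_\delta$, so it is injective. Since $S^\delta$ is normal we have $\pi_*\O_W=\O_{S^\delta}$, and therefore
$$
\pi_*E_m\subset J_m,
$$
with equality over $U_\delta$. This subsheaf is natural, because the construction of $M$, $W$ and $E$ commutes with embeddings.

For the pair $(\C^2,\O)$ the construction is algebraic, so \eqref{det} and Serre vanishing give an $m_0\ge0$ such that $R^i\pi_*E_m=0$ for $i>0$ and $m\ge m_0$. This property is local on $S^\delta$, so it holds for every pair with the same $m_0$. Thus for each $m\ge m_0$,
$$
\phi(m)=\chi(\pi_*E_m)-\chi(J_m)
$$
is universal of degree $\le\delta-1$, by Proposition \ref{dev}(a). By Lagrange interpolation, $\phi(-1)$ is a fixed rational linear combination of $\phi(m_0),\ldots,\phi(m_0+2\delta)$.
\end{proof}

\begin{thm}\label{main}
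There is a rational polynomial $N_\delta$ of degree $\delta$ with the following property. If $L$ is a $\delta$-very ample line bundle on a smooth projective surface $S$, then a general $\PP^\delta\subset\PP(H^0(L))$ contains exactly
$$
N_\delta\big(L^2,\,L.K_S,\,K_S^2,\,c_2(S)\big)
$$
$\delta$-nodal curves. The part of $N_\delta$ of degree $\delta$ is $(3L^2+2L.K_S+c_2(S))^\delta/\delta!$.
\end{thm}

\begin{proof}
By Proposition \ref{zeros} the number $\nu$ of $\delta$-nodal curves is finite, and $\sigma$ vanishes at $\delta!\,\nu$ reduced points. These lie in $U_\delta\times\PP^\delta$, which is smooth of dimension equal to the rank of $E$. So the Koszul complex of $\sigma$ resolves their structure sheaf, and
$$
\delta!\,\nu=\sum_{k=0}^{3\delta}(-1)^k\chi(W,\Lambda^kE^*)\,\chi\big(\O_{\PP^\delta}(-k)\big).
$$
By Proposition \ref{compare}, this differs by a universal polynomial of degree $\le\delta-1$ from
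$$
\sum_{k=0}^{3\delta}(-1)^k\chi\Big(S^\delta\times\PP^\delta,\,\Lambda^k\big(J\boxtimes\O(1)\big)^*\Big).
$$
For any bundle $V$ of rank $r$, the class $\sum_k(-1)^k\operatorname{ch}(\Lambda^kV^*)$ is $c_r(V)$ plus terms of higher degree \cite[Example 3.2.5]{F}. So by Riemann--Roch and \eqref{jet} the last sum is
$$
\int_{S^\delta\times\PP^\delta}c_{3\delta}\big(J\boxtimes\O(1)\big)=\int_{S^\delta}c_{2\delta}(J)=\big(3L^2+2L.K_S+c_2(S)\big)^\delta.
$$
This proves both claims.
\end{proof}

In \cite[Theorem 4.1]{KST} the word ``general'' has a specific meaning: $\PP^\delta$ contains finitely many $\delta$-nodal curves, each with multiplicity one, and its other members are reduced of geometric genus $>g-\delta$, where $g$ is the arithmetic genus. Theorem \ref{main} gives the count for every such system. Indeed by \eqref{tan} the $\delta$-nodal locus has pure codimension $\delta$ in $\PP$, so $N_\delta$ computes the degree of its closure. Geometric genus is lower semicontinuous in flat families of reduced curves, so such a $\PP^\delta$ meets the closure only in $\delta$-nodal curves. Their number is then $N_\delta$ by B\'ezout's theorem.

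The dimension of $S$ entered only through the bookkeeping. On a smooth projective variety $X$ of dimension $d$, the bundles $J$ and $E$ have rank $(d+1)\delta$, the space $W$ has dimension $d\delta$, and $GL_d$ replaces $GL_2$. The same proof shows that for $\delta$-very ample $L$ the $\delta$-nodal hypersurfaces in a general $\PP^\delta$ are counted by a universal polynomial of degree $\delta$ in the Chern numbers of $(X,L)$. For sufficiently ample $L$ the existence of such a polynomial is a case of \cite[Proposition 7.8]{R}.

Unlike the recursion used in \cite{KST}, our argument does not come with an explicit formula for the lower order terms of $N_\delta$.

\end{document}
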